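\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Degenerate equations with critical drift]{Degenerate stochastic equations with critical singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10 (primary), 35K65, 47D08 (secondary)}
\keywords{Kinetic equations, weak uniqueness, Feller processes, singular drifts}

\begin{abstract}
We consider kinetic stochastic equations, and longer chains in which the noise acts only on the first component. We prove existence and uniqueness in law, among all weak solutions, for drifts of any size on the critical Ladyzhenskaya-Prodi-Serrin line with finite time exponent. Existence, the Feller property and uniqueness among solutions of locally finite energy hold in a larger class. For unit diffusion matrix, this class contains the drifts that are form-bounded in the velocity with form-bound $\delta<4$. The constant $4$ cannot be increased.
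\end{abstract}

\maketitle

\section{Introduction}

We study weak existence and uniqueness in law for the degenerate system
\begin{equation}
\label{SE}\tag{SE}
dZ^1_t=b(t,Z_t)dt+\sqrt2\,\sigma(t,Z_t)dW_t,\qquad dZ^i_t=Z^{i-1}_tdt\quad(2\le i\le n),\qquad Z_s=z
\end{equation}
on $[s,T]$. Here $n\ge2$, $d\ge1$, $Z_t=(Z_t^1,\dots,Z_t^n)\in\R^N$, $N=nd$, and $W$ is a Brownian motion in $\R^d$. The drift $b:[0,T]\times\R^N\to\R^d$ is Borel and need not be locally bounded. For $n=2$ this is the kinetic (Langevin) equation, with velocity $Z^1$ and position $Z^2$. Throughout, $\sigma$ is a Borel $d\times d$ matrix, and $a:=\sigma\sigma^\top$ satisfies
\begin{equation}
\label{H}\tag{H}
\Lambda^{-1}I\le a\le\Lambda I,\qquad |a(t,z)-a(t,z')|\le\Lambda|z-z'|^\eta
\end{equation}
for some $\Lambda\ge1$ and $\eta\in]0,1]$.

Chaudru de Raynal-Menozzi \cite{CM} proved that the martingale problem for \eqref{SE} is well posed if
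$$
|b|\in L^q([0,T],L^p(\R^N)),\qquad \frac{n^2d}{p}+\frac2q<1.
$$
They also showed that uniqueness can fail when the left-hand side exceeds $1$. They left open the scaling-invariant case
\begin{equation}
\label{LPS}\tag{${\rm LPS}_c$}
|b|\in L^q([0,T],L^p(\R^N)),\qquad \frac{n^2d}{p}+\frac2q=1,
\end{equation}
noting that it calls for other tools.

We settle this case for \eqref{SE}, for every finite $q$. The solution is constructed for a larger class of drifts, which is defined through the process without drift. Let $\PP^0_{s,z}$ be the law of the solution to \eqref{SE} with $b=0$. For Borel $V\ge0$ and $f\ge0$ put
$$
S_V^{s,t}f(z):=\E^0_{s,z}\Big[f(Z_t)\exp\int_s^tV(r,Z_r)dr\Big].
$$

\begin{definition}
\label{defN}
Let $\delta>0$. We write $b\in\mathbf N_\delta$ if $|b|\in L^2_{\loc}([0,T]\times\R^N)$ and there is a constant $M$ such that
$$
\|S_V^{s,t}f\|_2\le M\|f\|_2,\qquad V:=\delta^{-1}|\sigma^{-1}b|^2,
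$$
for all $0\le s\le t\le T$ and all $0\le f\in L^2(\R^N)$.
\end{definition}

This is a Novikov condition in the mean over the starting point. For individual starting points the exponential moment may be infinite. Its analogue for the Laplacian and a time-independent $b$ is form-boundedness: $|b|^2\le\delta(-\Delta)+{\rm const}$.

In short, we prove the following.

\begin{theorem*}
If $b\in\mathbf N_\delta$ with $\delta<4$, then for every $(s,z)$ equation \eqref{SE} has a weak solution such that $\int_t^T|b(r,Z_r)|^2dr<\infty$ a.s.\ for all $t>s$. This solution is unique in law and is a strong Feller process. If $b$ satisfies \eqref{LPS} with $q<\infty$, then $b\in\mathbf N_\delta$ for all $\delta>0$, and uniqueness holds among all weak solutions.
\end{theorem*}

The full statements are Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is a H\"older estimate for kinetic equations in divergence form, obtained by the same argument.

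\begin{example}
\label{ex1}
We say that $b$ is form-bounded in the velocity, and write $b\in\mathbf F_\delta$, if there is $0\le g\in L^1([0,T])$ such that, for a.e.\ $(t,z_2,\dots,z_n)$,
$$
\int_{\R^d}|b(t,z)|^2\varphi^2(z_1)dz_1\le\delta\int_{\R^d}|\nabla\varphi|^2dz_1+g(t)\int_{\R^d}\varphi^2dz_1,\qquad\varphi\in C_c^\infty(\R^d).
$$
This is the time-dependent class of \cite{Se,KM}, with $z_2,\dots,z_n$ as parameters. In Section \ref{ex_sect} we show that
$$
\sigma=I,\quad b\in\mathbf F_\delta\qquad\Rightarrow\qquad b\in\mathbf N_\delta\quad\text{with the same }\delta.
$$
We also show that critical Morrey fields belong to $\mathbf N_\delta$, and that the classes $\mathbf N_\delta$ can be added. For instance, let $n=2$, $d\ge3$, $\sigma=I$ and $z=(v,x)$. Then the first part of the theorem applies if
$$
|b(t,v,x)|\le\sqrt\delta\,\frac{d-2}{2}\,|v-\mathsf u(t,x)|^{-1}+\varepsilon|x|^{-\frac13},
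$$
where $\mathsf u$ is any Borel function, $\delta<4$ and $\varepsilon$ is small. Both terms are of critical order.
\end{example}

\begin{example}
\label{ex2}
The number $4$ is optimal for every $d\ge3$. Let $\sigma=I$ and
$$
b(z)=-\sqrt\delta\,\frac{d-2}{2}\,|z_1|^{-2}z_1.
$$
By Hardy's inequality, $b\in\mathbf F_\delta$. Start from a point with $z_1\ne0$. Until it reaches zero, $|Z^1|/\sqrt2$ is a Bessel process of dimension $d-\sqrt\delta\frac{d-2}{2}$. If $\delta>4$, this dimension is less than $2$, so zero is reached at a time $\tau<T$ with positive probability. On this event $\int_s^\tau|Z_r^1|^{-2}dr=\infty$, since otherwise $\log|Z^1|$ would stay bounded by It\^o's formula. Hence no solution of the kind described in the theorem exists.
\end{example}

\subsection*{Existing results}
The closest work is the recent paper of Jabir-Kinzebulatov-Yue \cite{JKY}. They treat the kinetic equation with critical drifts of Morrey type, and prove weak uniqueness among the solutions that obey Krylov estimates. For $n=2$, existence and conditional uniqueness under a Morrey-type condition should therefore be credited to them. To our knowledge, the following are new here: uniqueness on the critical line with no a priori condition on the solution, the critical case for chains of any length, and the sharp, dimension-free bound on the size of the drift.

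In the subcritical range, Ren-Zhang \cite{ReZ} treated $n=2$ with drifts in a kinetic Kato class. Their uniqueness result concerns solutions whose marginal laws are absolutely continuous for a.e.\ time, and they ask whether this property is automatic. Proposition \ref{prop2} shows that it is.

For non-degenerate equations, conditional uniqueness on the critical line is due to R\"ockner-Zhao \cite{RZ}. The threshold $\delta<4$ first appeared in the $L^p$ theory of Kovalenko-Sem\"enov \cite{KoS}, see also \cite{Se}. In this range Kinzebulatov-Sem\"enov constructed martingale solutions \cite{KS1} and, for time-independent drifts, a Feller semigroup \cite{KS2}. For the De Giorgi theory of kinetic equations with bounded drift, see Golse-Imbert-Mouhot-Vasseur \cite{GIMV}.

\subsection*{About the proof}
There are two parts.

(a) By Girsanov's theorem, the $p$-th power of a solution to the backward equation is dominated by a Feynman-Kac expectation with potential $\frac{p'}{4}|\sigma^{-1}b|^2$. If $\delta<4$ and $p$ is large, this potential is at most $\theta V$ with $\theta<1$. The remaining fraction $1-\theta$ lets us interpolate with the smoothing of the process without drift. Moser's iteration then gives estimates at every starting point. H\"older continuity follows from a bound on the logarithm of a solution, as in the work of Nash and Moser. The only quantitative information used about the process without drift is a two-sided Gaussian bound. Girsanov and Feynman-Kac transforms with form-bounded data were studied for Dirichlet forms by Fitzsimmons-Kuwae \cite{FK}.

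(b) Under \eqref{LPS} we show that every weak solution has locally finite energy. The usual Duhamel inequality for the marginal laws is critical, and does not by itself improve their integrability. We restart it at an earlier time, where the marginal has mass at most one, and optimize over that time in the manner of Hedberg \cite{He}. The resulting inequality is sublinear, and it does improve integrability.

\subsection*{Further discussion}
1.~At the endpoint $q=\infty$ of \eqref{LPS} we obtain only Theorem \ref{thm1}, for drifts of small norm. We make no claim for $\delta=4$.

2.~In \cite{CM} the lower equations of the chain may be nonlinear. We consider only the linear chain \eqref{SE}.

3.~The fields in $\mathbf N_\delta$ are locally square integrable. So $\mathbf N_\delta$ does not contain the Kato class of \cite{ReZ}, or Morrey classes with integrability exponent below $2$.

\subsection*{Notations}
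Put $Q:=n^2d$, $\nabla_1:=\nabla_{z_1}$ and
$$
Bz:=(0,z_1,\dots,z_{n-1}),\qquad \iota z_1:=(z_1,0,\dots,0),\qquad D_rz:=(rz_1,r^3z_2,\dots,r^{2n-1}z_n).
$$
Then
\begin{equation}
\label{scal}
\det D_r=r^Q,\qquad\det e^{tB}=1,\qquad D_r^{-1}e^{r^2tB}=e^{tB}D_r^{-1}.
\end{equation}
The matrix $\Sigma:=\int_0^1e^{tB}\iota\iota^\top e^{tB^\top}dt$ is positive definite.

For $\mathbf p=(p_1,\dots,p_n)$ put
$$
\|f\|_{\mathbf p}:=\big\|\dots\|f\|_{L^{p_n}(dz_n)}\dots\big\|_{L^{p_1}(dz_1)},\qquad[\mathbf p]:=\sum_{i=1}^n\frac{(2i-1)d}{p_i}.
$$
With this order of integration, $\|f\circ e^{tB}\|_{\mathbf p}=\|f\|_{\mathbf p}$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$, and $p'=\frac p{p-1}$. The space of continuous functions on $\R^N$ vanishing at infinity is $C_\infty$. An absolutely continuous measure is identified with its density.

\section{Main results}

We begin with the terminology.

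1.~A weak solution to \eqref{SE} is a continuous adapted process $Z$ and a Brownian motion $W$, on some filtered probability space, such that $\int_s^T|b(r,Z_r)|dr<\infty$ and \eqref{SE} holds a.s. It has \emph{locally finite energy} if $\int_t^T|b(r,Z_r)|^2dr<\infty$ a.s.\ for every $t>s$.

2.~We use the following result of Delarue-Menozzi \cite{DM} and Menozzi \cite[Theorem 1.1, Corollary 1.1]{Me}. Under \eqref{H}, equation \eqref{SE} with $b=0$ is weakly well posed. Its transition density $\mathsf p$ satisfies
\begin{equation}
\label{G}\tag{G}
c_0^{-1}h^{-\frac Q2}e^{-c_0|w|^2}\le\mathsf p(s,z;t,y)\le c_0h^{-\frac Q2}e^{-|w|^2/c_0},\qquad w=D_{\sqrt h}^{-1}(y-e^{hB}z),
\end{equation}
where $h=t-s$ and $c_0=c_0(n,d,\Lambda,\eta,T)$. By Girsanov's theorem, \eqref{SE} is then weakly well posed for every bounded $b$, and its solutions form a strong Markov family.

3.~Let $b\in\mathbf N_\delta$. A sequence of bounded Borel fields $b_m$ is \emph{admissible} if $b_m\to b$ in $L^2_{\loc}([0,T]\times\R^N)$ and $b_m\in\mathbf N_\delta$ with the same $M$. An example is $b_m=b\mathbf 1_{\{|b|\le m\}}$.

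4.~We use the cylinders
$$
\mathcal C_r(t_0,z_0):=\big\{(t,y)\mid t_0\le t\le t_0+r^2,\ |D_r^{-1}(e^{-(t-t_0)B}y-z_0)|\le1\big\}.
$$
A constant is called \emph{generic} if it depends only on $n$, $d$, $\Lambda$, $c_0$, $\delta$ and $M$.

\begin{theorem}
\label{thm1}
Assume \eqref{H}, and let $b\in\mathbf N_\delta$ with $\delta<4$. There are generic constants $C$ and $\alpha>0$ such that the following holds for all $(s,z)\in[0,T[\times\R^N$.

{\rm(\textit{i})} Equation \eqref{SE} has a weak solution whose law $\PP_{s,z}$ satisfies
\begin{equation}
\label{energy}
\E_{s,z}\int_{s+h/2}^{s+h}|b(r,Z_r)|^2dr\le C,\qquad\E_{s,z}\int_s^{s+h}|b(r,Z_r)|dr\le C\sqrt h
\end{equation}
for $0<h\le T-s$. For every admissible sequence $\{b_m\}$, the laws $\PP^m_{s,z}$ of the solutions with drifts $b_m$ converge weakly to $\PP_{s,z}$. Restricted to the time interval $[t,T]$, $t>s$, they converge in total variation.

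{\rm(\textit{ii})} The family $\{\PP_{s,z}\}$ is Markov. The operators $P^{s,t}f(z):=\E_{s,z}f(Z_t)$ form a strongly continuous evolution family of positive contractions on $C_\infty$. For bounded Borel $f$,
\begin{equation}
\label{holder}
\osc_{\mathcal C_r(s,z)}P^{\cdot,t}f\le C\Big(\frac r{\sqrt{t-s}}\Big)^\alpha\sup|f|,\qquad0<r\le\sqrt{t-s}.
\end{equation}

{\rm(\textit{iii})} Every weak solution of locally finite energy starting from $(s,z)$ has law $\PP_{s,z}$.
\end{theorem}

\begin{theorem}
\label{thm2}
Assume \eqref{H}, and let
\begin{equation}
\label{mixed}
|b|\in L^q([0,T],L^{\mathbf p}),\qquad[\mathbf p]+\frac2q=1,\qquad2\le q<\infty,\quad2<p_i\le\infty.
\end{equation}
Then $b\in\mathbf N_\delta$ for every $\delta>0$, and every weak solution to \eqref{SE} has locally finite energy. Consequently, for every $(s,z)$ a weak solution exists and is unique in law.
\end{theorem}

Condition \eqref{LPS} with $q<\infty$ is the case $p_1=\dots=p_n=p$. Indeed, then $[\mathbf p]=n^2d/p$ and $p>n^2d\ge4$.

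\begin{theorem}
\label{thm3}
Let $n=2$, $z=(v,x)$. Let $a=a^\top$ and $b$ be smooth and bounded together with all their derivatives. Assume that $I\le a\le\Lambda I$ and $b\in\mathbf F_\delta$, $\delta<4$. Let $u$ be a smooth solution to
$$
\partial_tu+v\cdot\nabla_xu+\nabla_v\cdot a\nabla_vu+b\cdot\nabla_vu=0
$$
near $\mathcal C_R=\mathcal C_R(t_0,z_0)\subset[0,T]\times\R^{2d}$. Then
\begin{equation}
\label{oscR}
\osc_{\mathcal C_r}u\le C\Big(\frac rR\Big)^\alpha\osc_{\mathcal C_R}u,\qquad0<r\le R,
\end{equation}
where $C$ and $\alpha>0$ depend only on $d$, $\Lambda$, $T$, $\delta$ and $\|g\|_{L^1}$. In particular, they do not depend on the regularity of $a$ and $b$, or on $\sup|b|$.
\end{theorem}

The proofs rest on two a priori estimates. In the first one we allow the reference process to have a drift $b_0$. We take $b_0=0$ everywhere except in the proof of Theorem \ref{thm3}.

\begin{proposition}
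\label{prop1}
Let $b_0$ and $b$ be bounded. Let $\PP^0_{s,z}$ and $\PP_{s,z}$ be the laws of the solutions with drifts $b_0$ and $b_0+b$, respectively. Assume that $\PP^0$ satisfies \eqref{G}, and that $b\in\mathbf N_\delta$ relative to $\PP^0$, with $\delta<4$. Then the following holds with generic constants.

{\rm(a)} $\E_{s,z}|D_{\sqrt h}^{-1}(Z_{s+h}-e^{hB}z)|\le C$ for $0<h\le T-s$.

{\rm(b)} The estimates \eqref{energy} hold.

{\rm(c)} Let $u$ be a bounded Borel function on $\mathcal C_R\subset[0,T]\times\R^N$. Assume that $u(s,z)=\E_{s,z}u(\zeta,Z_\zeta)$ whenever $\zeta\ge s$ is a stopping time such that $(t,Z_t)\in\mathcal C_R$ for $s\le t\le\zeta$. Then \eqref{oscR} holds.
\end{proposition}

The second estimate requires nothing of the drift.

\begin{proposition}
\label{prop2}
Assume \eqref{H}. Let $b$ be Borel and let $Z$ be a weak solution to \eqref{SE}. Let $\zeta$ be a stopping time with values in $[s,\infty]$ such that $\E\int_s^{T\wedge\zeta}|b(r,Z_r)|dr<\infty$. Put
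$$
\mu_t:=\PP(Z_t\in\cdot\,,\ t<\zeta),\qquad\nu_t:=|b(t,\cdot)|\mu_t.
$$
Then $\mu_t$ is absolutely continuous for a.e.\ $t$. For every such $t<T$, every $t_0\in[s,t[$ and all exponents $1\le e_i\le c_i<\infty$,
\begin{equation}
\label{duh}
\|\mu_t\|_{\mathbf c}\le C(t-t_0)^{-\frac{Q-[\mathbf c]}2}+C\int_{t_0}^t(t-r)^{-\frac{1+[\mathbf e]-[\mathbf c]}2}\|\nu_r\|_{\mathbf e}\,dr,
\end{equation}
where $C=C(n,d,\Lambda,\eta,T,\mathbf c,\mathbf e)$.
\end{proposition}

Take $\zeta=\inf\{t\mid\int_s^t|b|dr\ge j\}$ and let $j\to\infty$. It follows that the marginal laws of any weak solution are absolutely continuous for a.e.\ $t$.

\section{Examples}
\label{ex_sect}

\subsection{Sums}
We have
$$
b_1\in\mathbf N_{\delta_1},\ b_2\in\mathbf N_{\delta_2}\quad\Rightarrow\quad b_1+b_2\in\mathbf N_\delta,\qquad\sqrt\delta=\sqrt{\delta_1}+\sqrt{\delta_2}.
$$
Indeed, let $V_1$, $V_2$, $V$ be the corresponding potentials, and put $\lambda=\sqrt{\delta_1/\delta}$. By convexity, $V\le\lambda V_1+(1-\lambda)V_2$. Hence $S_Vf\le(S_{V_1}f)^\lambda(S_{V_2}f)^{1-\lambda}$, and H\"older's inequality gives the claim.

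\subsection{Form-bounded fields}

\begin{lemma}
\label{lemF}
Let the reference process have generator $L=\nabla_1\cdot a\nabla_1+Bz\cdot\nabla$, where $a\ge I$ is smooth and bounded together with all its derivatives. If $b\in\mathbf F_\delta$, then $b\in\mathbf N_\delta$ with $M=\exp(\delta^{-1}\|g\|_{L^1})$. In particular, this holds for $\sigma=I$.
\end{lemma}

\begin{proof}
Extend $b$ and $g$ by zero outside $[0,T]$. Let $U$ be a mollification of $\delta^{-1}(|b|^2\wedge k)$ in all variables, and let $\tilde g$ be the corresponding mollification of $g$. The inequality defining $\mathbf F_\delta$ is invariant under translations in $z$, so
$$
\int U(r,z)\varphi^2dz\le\|\nabla_1\varphi\|_2^2+\delta^{-1}\tilde g(r)\|\varphi\|_2^2
$$
for all Schwartz functions $\varphi$ on $\R^N$. Let $f\in C_c^\infty$. The function $u(r)=S_U^{r,t}f$ is smooth, decays rapidly together with its derivatives, and solves $\partial_ru+Lu+Uu=0$. Since ${\rm div}(Bz)=0$,
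$$
-\frac12\frac d{dr}\|u\|_2^2\le-\|\nabla_1u\|_2^2+\int Uu^2dz\le\delta^{-1}\tilde g\,\|u\|_2^2.
$$
Thus $S_U^{s,t}$ has norm at most $M$ on $L^2$. The reference process has transition densities, so we can remove the mollification by dominated convergence. Then we let $k\to\infty$ by monotone convergence. Finally, $|\sigma^{-1}b|\le|b|$.
\end{proof}

As an application, take $n=2$, $\sigma=I$, and consider $K$ particles in $\R^k$, $k\ge3$, whose velocities are aligned by the forces
$$
b_i=\frac\chi K\sum_{j\ne i}w_{ij}(t,x)\frac{v_j-v_i}{|v_j-v_i|^2},\qquad w_{ij}\text{ Borel},\quad|w_{ij}|\le1.
$$
Then $|b|^2\le\frac{2\chi^2}K\sum_{i<j}|v_i-v_j|^{-2}$. The many-particle Hardy inequality of \cite{HHLT} gives $\sum_{i<j}|v_i-v_j|^{-2}\le\frac K{(k-2)^2}(-\Delta_v)$. So Theorem \ref{thm1} applies for $|\chi|<\sqrt2(k-2)$, whatever the number of particles.

\subsection{Morrey fields}
Put
$$
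\mathcal B_r(t,z):=\{(t+h,e^{hB}z+w)\mid|h|<r^2,\ |w_i|<r^{2i-1},\ 1\le i\le n\}.
$$
These are the balls of a left-invariant quasi-distance $\varrho$ on the homogeneous group $\R^{1+N}$ with the law $(t,z)\circ(h,w)=(t+h,e^{hB}z+w)$. We have $|\mathcal B_r|=cr^{Q+2}$. The associated maximal operator $\mathcal M$ is of weak type $(1,1)$, and Lebesgue's differentiation theorem holds \cite{FS}. Extending $b$ by zero, put
$$
\|b\|_{\mathbf M_\ell}:=\sup_{\mathcal B_r}\,r\Big(\frac1{|\mathcal B_r|}\int_{\mathcal B_r}|b|^\ell\Big)^{\frac1\ell}.
$$

\begin{lemma}
\label{lemM}
Assume \eqref{H} and let $\ell>2$. There is $c_*=c_*(n,d,\ell,\Lambda,c_0)$ such that $b\in\mathbf N_\delta$ whenever $c_*\|b\|_{\mathbf M_\ell}\le\sqrt\delta$.
\end{lemma}

The proof combines the maximal function approach to the Fefferman-Phong inequality \cite{CF,CR} with Kato's smooth perturbation argument \cite{Ka}.

\begin{proof}
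1.~Let $\Gamma$ be the transition density for $b=0$, $a=\Lambda_1I$, and let $\hat P_h$, $\hat S_U$ be the corresponding operators. The density $\Gamma$ is Gaussian with covariance $2\Lambda_1D_{\sqrt h}\Sigma D_{\sqrt h}$. So \eqref{G} gives $\mathsf p\le c_1\Gamma$ if $\Lambda_1$ is large. Expanding the exponential into time-ordered integrals, we get $S_Vf\le c_1\hat S_{c_1V}f$ for $f\ge0$. By monotone convergence, it suffices to prove that $\hat S_U^{s,t}$ has norm at most $3$ on $L^2$ whenever $U\ge0$ is bounded, $U\ne0$, and $\mathsf m:=\|\sqrt U\|_{\mathbf M_\ell}^2$ is small enough.

2.~Put $F=U^{\ell/2}$ and $\omega=(\mathcal MF)^{2/\ell}$. Then $0<\omega<\infty$ and $U\le\omega$ a.e. Fix $\varepsilon>0$ with $1+\varepsilon<\ell/2$. For every ball $\mathcal B_r=\mathcal B_r(\mathsf z)$, $\mathsf z\in\R^{1+N}$,
$$
\frac1{|\mathcal B_r|}\int_{\mathcal B_r}\omega^{1+\varepsilon}\le C\Big(\sup_{\rho\ge r}\frac1{|\mathcal B_\rho|}\int_{\mathcal B_\rho(\mathsf z)}F\Big)^{\frac{2(1+\varepsilon)}\ell}\le C\big(\omega(\mathsf z)\wedge\mathsf mr^{-2}\big)^{1+\varepsilon}.
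$$
To see the first inequality, split $F$ into its parts inside and outside $\mathcal B_{Cr}(\mathsf z)$. The inner part is handled by Kolmogorov's inequality, since $2(1+\varepsilon)/\ell<1$. For the outer part, a ball that meets both $\mathcal B_r(\mathsf z)$ and the complement of $\mathcal B_{Cr}(\mathsf z)$ has radius $\rho\ge r$ and lies in $\mathcal B_{C\rho}(\mathsf z)$.

Summing over dyadic radii, we obtain
\begin{equation}
\label{schur}
\int\varrho(\mathsf z,\cdot)^{-Q}\,U\omega^\varepsilon\le C\sum_{r\in2^{\mathbb Z}}r^2\big(\omega(\mathsf z)\wedge\mathsf mr^{-2}\big)^{1+\varepsilon}\le C\mathsf m\,\omega^\varepsilon(\mathsf z).
\end{equation}
On $L^2([s,t]\times\R^N)$ define
$$
\mathcal G\phi(r):=\int_r^t\hat P_{r'-r}\phi(r')dr',\qquad\mathcal T:=\sqrt U\,\mathcal G\sqrt U.
$$
The kernels of $\mathcal G$ and $\mathcal G^*$ are at most $C\varrho^{-Q}$. By \eqref{schur} and Schur's test with the function $\sqrt U\omega^\varepsilon$, we have $\|\mathcal T\|\le C\mathsf m\le\frac12$.

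3.~Put $J\phi:=\mathcal G(\sqrt U\phi)(s)$ and $J'f:=\sqrt U\hat P_{t-\cdot}f$. Since $\hat P_h$ is a contraction semigroup on $L^2$, we have the energy inequality $\|\mathcal G\phi(s)\|_2^2\le2\langle\mathcal G\phi,\phi\rangle$. Hence $\|J\|^2\le2\|\mathcal T\|\le1$. The same argument for the adjoint semigroup gives $\|J'\|\le1$. Therefore
$$
\hat S_U^{s,t}=\hat P_{t-s}+\sum_{k\ge0}J\mathcal T^kJ'
$$
has norm at most $3$.
\end{proof}

\subsection{The critical line}
\label{lps_sub}
Let $b$ satisfy \eqref{mixed}, and let $\delta>0$. If $q=2$, then $\int_0^T\|b(t,\cdot)\|_\infty^2dt<\infty$, and clearly $b\in\mathbf N_\delta$.

If $q>2$, take $2<\ell\le\min(q,p_1,\dots,p_n)$. Each time section of $\mathcal B_r$ is a product of balls, so H\"older's inequality gives
$$
\|b\mathbf 1_{\mathcal I}\|_{\mathbf M_\ell}\le C\|b\|_{L^q(\mathcal I,L^{\mathbf p})}
$$
for every time interval $\mathcal I$. (This also holds for $q=\infty$.) Since $q<\infty$, we can split $[0,T]$ into finitely many intervals on each of which Lemma \ref{lemM} applies. The identity $S_V^{s,t}=S_V^{s,r}S_V^{r,t}$ then gives $b\in\mathbf N_\delta$.

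\section{Proof of Proposition \ref{prop1}}

All constants in this section are generic unless indicated otherwise. Put
$$
\beta:=\sigma^{-1}b,\qquad A^{s,t}:=\int_s^t|\beta(r,Z_r)|^2dr,\qquad\mathcal E^{s,t}(b):=\exp\Big(\frac1{\sqrt2}\int_s^t\beta\cdot dW-\frac14A^{s,t}\Big),
$$
where $W$ is the Brownian motion driving the reference process. Then $\PP_{s,z}=\mathcal E^{s,t}(b)\PP^0_{s,z}$ on events up to time $t$. As before, $V=|\beta|^2/\delta$ and $P^{s,t}f(z)=\E_{s,z}f(Z_t)$.

\medskip

\textbf{1}.~\textit{Two consequences of Girsanov's formula.} We have
$$
\mathcal E(b)=\mathcal E(p'b)^{\frac1{p'}}e^{\frac{p'-1}4A},\qquad\mathcal E(b)^{\frac14}\mathcal E(-b)^{\frac14}e^{\frac A8}=1,
$$
and each stochastic exponential here has mean one. By H\"older's inequality, for every $p>1$, every functional $F\ge0$ and every event $\Omega$ determined by the path on $[s,t]$,
\begin{equation}
\label{gir1}
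(\E_{s,z}F)^p\le\E^0_{s,z}\big[F^pe^{\frac{p'}4A^{s,t}}\big],
\end{equation}
\begin{equation}
\label{gir2}
\PP^0_{s,z}(\Omega)^4\le\PP_{s,z}(\Omega)\big(\E^0_{s,z}e^{\frac14A^{s,t}}\big)^2.
\end{equation}
Since $\delta<4$, we can fix $\theta<1$ and $p_0>1$ such that
\begin{equation}
\label{choice}
\frac{p_0'}4<\frac\theta\delta.
\end{equation}
Then \eqref{gir1} gives
\begin{equation}
\label{dom}
P^{s,t}f\le(S^{s,t}_{\theta V}f^p)^{\frac1p},\qquad p\ge p_0,\quad f\ge0.
\end{equation}

\textbf{2}.~\textit{Rescaling.} By \eqref{scal}, the process $D_r^{-1}(Z_{t_0+r^2t}-e^{r^2tB}z_0)$ solves an equation of the same form. This transformation preserves $c_0$, $\delta$, $M$ and the functional $A$. It maps $\mathcal C_{\rho r}(t_0,z_0)$ onto $\mathcal C_\rho(0,0)$. So we may work on the time interval $[0,1]$. We use the weights
$$
\psi_t(y):=|e^{-tB}y|.
$$

\textbf{3}.~\textit{Gain of integrability.} Let $0\le s<t\le1$, $h=t-s$ and $\xi:=\psi_t(Z_t)-\psi_s(Z_s)$. Then $|\xi|\le C\sqrt h\,|D_{\sqrt h}^{-1}(Z_t-e^{hB}Z_s)|$. By \eqref{G} and the Cauchy-Schwarz inequality, for all $y$, $\lambda\ge0$ and $\phi\ge0$,
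\begin{equation}
\label{free}
\E^0_{s,y}\big[\phi(Z_t)e^{\lambda\xi}\big]\le Ch^{-\frac Q4}e^{C\lambda^2h}\|\phi\|_2.
\end{equation}
Given $f\ge0$ and $p\ge1$, take $\phi=(e^{-\psi_t}f)^p$. By H\"older's inequality,
$$
e^{-p\psi_s}S_{\theta V}^{s,t}f^p=\E^0_{s,\cdot}\big[\phi(Z_t)e^{p\xi}e^{\frac\theta\delta A^{s,t}}\big]\le(S_V^{s,t}\phi)^\theta\Big(\E^0_{s,\cdot}\big[\phi(Z_t)e^{\frac{p\xi}{1-\theta}}\big]\Big)^{1-\theta}.
$$
The first factor has $L^{2/\theta}$ norm at most $(M\|\phi\|_2)^\theta$. The second is bounded by means of \eqref{free}. Hence
\begin{equation}
\label{step}
\big\|e^{-\psi_s}(S_{\theta V}^{s,t}f^p)^{\frac1p}\big\|_{2p/\theta}\le\big(Ch^{-\frac Q4}e^{Cp^2h}\big)^{\frac1p}\|e^{-\psi_t}f\|_{2p}.
\end{equation}
The boundedness of $b$ was not used in this step.

\medskip

\textbf{4}.~\textit{Iteration.} We claim that, for $p\ge p_0$, $t-s\ge\frac14$, $f\ge0$ and every $z$,
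\begin{equation}
\label{moser}
P^{s,t}f(z)\le C_pe^{\psi_s(z)}\|e^{-\psi_t}f\|_{2p}.
\end{equation}
Put
$$
q_k=p\theta^{-k},\qquad t_k=s+(t-s)\theta^{2k},\qquad u_k=P^{t_k,t}f,\qquad I_k=\|e^{-\psi_{t_k}}u_k\|_{2q_k}.
$$
Note that $q_k^2(t_k-s)\le p^2$. By \eqref{dom} and \eqref{step} on $[t_{k+1},t_k]$,
$$
I_{k+1}\le\big(C\theta^{-\frac{kQ}2}e^{Cp^2}\big)^{\frac1{q_k}}I_k.
$$
Since $\sum_k(1+k)/q_k<\infty$, we get $I_k\le C_pI_0$ for all $k$. On the remaining interval $[s,t_k]$ we use \eqref{dom}, the boundedness of $V$, and \eqref{free}:
$$
P^{s,t}f(z)=P^{s,t_k}u_k(z)\le e^{\psi_s(z)}\big(Ce^{\sup V}\theta^{-\frac{kQ}2}e^{Cp^2}\big)^{\frac1{q_k}}I_k.
$$
The middle factor tends to $1$ as $k\to\infty$. This proves \eqref{moser}, with a constant that does not depend on $\sup V$.

Assertion (a) follows from \eqref{moser} with $s=0$, $t=1$, $z=0$, $f(y)=|y|$, and rescaling.

\medskip

\textbf{5}.~\textit{Proof of} (b). Put $H:=(S_{\theta V}^{1/2,1}1)^{1/p_0}$. By \eqref{step}, $\|e^{-\psi_{1/2}}H\|_{2p_0/\theta}\le C$. So \eqref{moser} with $p=p_0/\theta$ gives
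\begin{equation}
\label{Hb}
P^{s,\frac12}H(z)\le C\qquad\text{if }0\le s\le\tfrac14,\quad\psi_s(z)\le1.
\end{equation}
Inequality \eqref{choice} is strict, so $A^{p_0}e^{p_0'A/4}\le Ce^{\theta A/\delta}$. By \eqref{gir1}, $\E_{1/2,y}A^{1/2,1}\le CH(y)$. The Markov property and \eqref{Hb} yield $\E_{0,0}A^{1/2,1}\le C$. After rescaling, this is the first estimate in \eqref{energy}. The second follows by applying the Cauchy-Schwarz inequality on the intervals $[s+2^{-k-1}h,s+2^{-k}h]$ and summing over $k\ge0$.

\medskip

\textbf{6}.~\textit{A lower bound.} Let $E$ be a Borel subset of $\{\psi_1\le1\}$ having at least half of its measure. We claim that
\begin{equation}
\label{lower}
\PP_{s,z}(Z_1\in E)\ge c>0\qquad\text{if }0\le s\le\tfrac14,\quad\psi_s(z)\le1.
\end{equation}
By \eqref{G}, $\PP^0_{1/2,y}(Z_1\in E)\ge e^{-C(1+|y|^2)}$. By \eqref{choice}, $\E^0_{1/2,y}e^{A^{1/2,1}/4}\le H^{p_0}(y)$. So \eqref{gir2} gives
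$$
-\log\PP_{\frac12,y}(Z_1\in E)\le C(1+|y|^2)+2p_0H(y).
$$
By the Markov property and Jensen's inequality,
$$
-\log\PP_{s,z}(Z_1\in E)\le P^{s,\frac12}\big[C(1+|\cdot|^2)+2p_0H\big](z).
$$
The right-hand side is bounded by \eqref{moser} and \eqref{Hb}. This proves \eqref{lower}.

\medskip

\textbf{7}.~\textit{Proof of} (c). It suffices to find a generic $K\ge2$ such that
\begin{equation}
\label{decay}
\osc_{\mathcal C_{r/2}}u\le\Big(1-\frac c4\Big)\osc_{\mathcal C_{Kr}}u\qquad\text{whenever }Kr\le R.
\end{equation}
Rescale so that $r=1$ and $(t_0,z_0)=(0,0)$. Let $(s,z)\in\mathcal C_{1/2}$, and put
$$
Y_t:=e^{-tB}Z_t,\qquad\zeta:=1\wedge\inf\{t\ge s\mid|Y_t|\ge K\}.
$$
Up to time $\zeta$, the point $(t,Z_t)$ stays in $\mathcal C_K$. By (a), $\E_{t,y}|Y_1-Y_t|\le C$ for all $t\le1$ and all $y$. The strong Markov property gives
$$
K\,\PP_{s,z}(\zeta<1)\le\E_{s,z}|Y_\zeta|\le1+\E_{s,z}|Y_1-Y_s|+\E_{s,z}|Y_1-Y_\zeta|\le C.
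$$
Fix $K$ so large that $\PP_{s,z}(\zeta<1)\le c/2$.

We may assume that $\inf u=0$ and $\sup u=1$ on $\mathcal C_K$. Replacing $u$ by $1-u$ if necessary, we may also assume that \eqref{lower} applies to $E=\{y\mid\psi_1(y)\le1,\ u(1,y)\ge\frac12\}$. Then
$$
u(s,z)=\E_{s,z}u(\zeta,Z_\zeta)\ge\frac12\,\PP_{s,z}(\zeta=1,\ Z_1\in E)\ge\frac c4.
$$
This proves \eqref{decay}, and the proposition. \qed

\section{Proof of Proposition \ref{prop2}}

Fix $s\le t_0<t<t'\le T$ and $y\in\R^N$. As in the parametrix method of \cite{DM}, we freeze $a$ along a characteristic: $\tilde a(r):=a(r,e^{-(t'-r)B}y)$. For $r\le t$ put $h=t'-r$. Let $\varphi(r,z)$ be the value at $y-e^{hB}z$ of the centred Gaussian density with covariance
$$
2\int_r^{t'}e^{(t'-\tau)B}\iota\,\tilde a(\tau)\,\iota^\top e^{(t'-\tau)B^\top}d\tau.
$$
The function $\varphi$ is smooth in $z$ and Lipschitz in $r$. For a.e.\ $r$ it satisfies
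$$
\partial_r\varphi+Bz\cdot\nabla\varphi+{\rm tr}(\tilde a\nabla_1^2\varphi)=0.
$$

By \eqref{scal}, the covariance lies between $2\Lambda^{-1}D_{\sqrt h}\Sigma D_{\sqrt h}$ and $2\Lambda D_{\sqrt h}\Sigma D_{\sqrt h}$. Moreover,
$$
D_{\sqrt h}^{-1}e^{hB}\iota=h^{-\frac12}e^B\iota,\qquad|z-e^{-hB}y|\le C\sqrt h\,|D_{\sqrt h}^{-1}(y-e^{hB}z)|.
$$
Let $\gamma_h^\pm$ be the probability densities proportional to $\exp(-|D_{\sqrt h}^{-1}\cdot|^2/\lambda_\pm)$. It follows from the above and \eqref{H} that, for suitable $0<\lambda_-<\lambda_+$ independent of $y$,
$$
C^{-1}\gamma_h^-\le\varphi\le C\gamma_h^+,\qquad|\nabla_1\varphi|\le Ch^{-\frac12}\gamma_h^+,\qquad|a-\tilde a|\,|\nabla_1^2\varphi|\le Ch^{\frac\eta2-1}\gamma_h^+,
$$
where $\gamma_h^\pm$ are evaluated at $y-e^{hB}z$.

For a finite measure $\mu$ put $G_h^\pm\mu(y):=\int\gamma_h^\pm(y-e^{hB}z)\mu(dz)$. Let $\tau\in[t_0,t]$. We apply It\^o's formula to $\varphi(r,Z_r)$ between $t_0$ and $\tau\wedge\zeta$, on the event $\{t_0<\zeta\}$, and take expectations. Since $\varphi\ge0$, we get, for every $y$,
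\begin{align}
G^-_{t'-\tau}\mu_\tau\le CG^+_{t'-t_0}\mu_{t_0}&+C\int_{t_0}^\tau(t'-r)^{-\frac12}G^+_{t'-r}\nu_r\,dr\notag\\
&+C\int_{t_0}^\tau(t'-r)^{\frac\eta2-1}G^+_{t'-r}\mu_r\,dr.\label{ito}
\end{align}

The density $\gamma_h^+$ is the convolution of $\gamma_h^-$ with a Gaussian probability density. Also, $e^{hB}$ preserves the mixed norms. So Young's inequality gives
$$
\|G_h^+\mu\|_{\mathbf c}\le\|G_h^-\mu\|_{\mathbf c}\le Ch^{-\frac{[\mathbf e]-[\mathbf c]}2}\|\mu\|_{\mathbf e}.
$$
For $\mathbf e=(1,\dots,1)$ this holds for any finite measure, with $\|\mu\|_{\mathbf e}$ its total mass. For other $\mathbf e$ we set $\|\mu\|_{\mathbf e}=\infty$ if $\mu$ has no density.

The function $\Phi(\tau):=\|G^-_{t'-\tau}\mu_\tau\|_{\mathbf c}$ is bounded on $[t_0,t]$. Let $\mathcal R$ denote the right-hand side of \eqref{duh} with $C=1$. The mass of $\mu_{t_0}$ is at most one, and $t'>t$. So \eqref{ito} gives
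$$
\Phi(\tau)\le C\mathcal R+C\int_{t_0}^\tau(t'-r)^{\frac\eta2-1}\Phi(r)dr.
$$
By Gronwall's lemma,
\begin{equation}
\label{moll}
\|G^-_{t'-t}\mu_t\|_{\mathbf c}\le C\mathcal R,
\end{equation}
with $C$ independent of $t'$.

First take $t_0=s$, $\mathbf e=(1,\dots,1)$ and $\mathbf c=(c,\dots,c)$, where $c>1$ and $Q/c'<1$. The total mass of $\nu_r$ is integrable in $r$, and so is the kernel in $\mathcal R$. Hence $\mathcal R<\infty$ for a.e.\ $t$. Since $G_h^-\mu_t\to\mu_t$ weakly as $h\downarrow0$, estimate \eqref{moll} shows that $\mu_t\in L^c$ for these $t$.

Now let $\mu_t$ be absolutely continuous, and let $t_0$, $\mathbf c$, $\mathbf e$ be arbitrary. Then $G_h^-\mu_t\to\mu_t$ in $L^1$, and hence a.e.\ along a subsequence. So \eqref{duh} follows from \eqref{moll} and Fatou's lemma. \qed

\section{Proof of Theorem \ref{thm1}(\textit{i}), (\textit{ii})}

Let $\{b_m\}$ be admissible. Proposition \ref{prop1} applies to every $b_m$ with the same constants. A measure $\mu$ written in place of the starting point denotes the initial law.

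\medskip

\textbf{1}.~\textit{Absolutely continuous initial laws.} Fix $t<T$. Rescale $[t,T]$ to $[0,1]$ and apply \eqref{step} to $b$, with $f=1$. Since $\theta/\delta>1/4$, we get
$$
\E^0_{t,y}e^{\frac14A^{t,T}}<\infty\qquad\text{for a.e.\ }y.
$$
This is Novikov's condition. So, for every absolutely continuous probability measure $\mu$,
$$
\mathbb Q_{t,\mu}:=\mathcal E^{t,T}(b)\,\PP^0_{t,\mu}
$$
is the law of a weak solution on $[t,T]$ with initial law $\mu$.

Next, $\int_t^T|b_m-b|^2(r,Z_r)dr\to0$ in $\PP^0_{t,\mu}$-probability. Indeed, if $\mu$ is a non-degenerate Gaussian law, then by \eqref{G} the marginals of $\PP^0_{t,\mu}$ have uniformly bounded densities. The claim then follows from the convergence in $L^2_{\loc}$, since paths are bounded. The general case follows by absolute continuity.

Therefore $\mathcal E^{t,T}(b_m)\to\mathcal E^{t,T}(b)$ in probability. All these variables have mean one, so by Scheff\'e's lemma
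\begin{equation}
\label{tv}
\PP^m_{t,\mu}\to\mathbb Q_{t,\mu}\qquad\text{in total variation}.
\end{equation}

\textbf{2}.~\textit{Arbitrary starting points.} For $s<t$, let $\pi^m_{s,z;t}$ be the law of $Z_t$ under $\PP^m_{s,z}$. It is absolutely continuous. By the strong Markov property, Proposition \ref{prop1}(c) applies to $u(s,z)=\int fd\pi^m_{s,z;t}$. So \eqref{holder} holds for $b_m$, uniformly in $m$. In particular, the maps $(s,z)\mapsto\pi^m_{s,z;t}$ are equicontinuous in total variation on compact subsets of $[0,t[\times\R^N$.

Apply \eqref{tv} at time $s$, with $\mu$ the uniform law on a small ball centred at $z$. Together with equicontinuity, this shows that $\{\pi^m_{s,z;t}\}_m$ is a Cauchy sequence in total variation. Its limit $\pi_{s,z;t}$ is absolutely continuous. Put $P^{s,t}f(z):=\int fd\pi_{s,z;t}$ and $P^{t,t}f:=f$. Then \eqref{holder} holds, so $P^{s,t}f(z)$ is continuous in $(s,z)$ for $s<t$. By \eqref{tv},
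\begin{equation}
\label{marg}
\E_{\mathbb Q_{s,\mu}}f(Z_t)=\int P^{s,t}f\,d\mu\qquad\text{for absolutely continuous }\mu.
\end{equation}
By the Markov property of $\PP^m$ and \eqref{tv}, for $s<t<T$,
\begin{equation}
\label{tv2}
\text{the law of $Z|_{[t,T]}$ under $\PP^m_{s,z}$ tends to $\mathbb Q_{t,\pi_{s,z;t}}$ in total variation.}
\end{equation}

\textbf{3}.~\textit{The limit law.} By Proposition \ref{prop1}(b) and the equation,
$$
\E^m_{s,z}\sup_{s\le r\le s+h}|Z_r-z|\le C_T(1+|z|)\sqrt h.
$$
Together with \eqref{tv2}, this shows that $\{\PP^m_{s,z}\}_m$ is a Cauchy sequence in the bounded Lipschitz metric for measures on $C([s,T],\R^N)$. Let $\PP_{s,z}$ be its limit. Under $\PP_{s,z}$ we have $Z_s=z$, and $Z|_{[t,T]}$ has law $\mathbb Q_{t,\pi_{s,z;t}}$ for every $t\in]s,T[$. Along a subsequence, both $b_m$ and the densities of $\pi^m_{s,z;r}$ converge for a.e.\ $(r,y)$. So \eqref{energy} follows from Proposition \ref{prop1}(b) and Fatou's lemma.

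\medskip

\textbf{4}.~\textit{The equation.} The identities $dZ^i=Z^{i-1}dt$ pass to the weak limit. By \eqref{energy}, the process
$$
X_t:=Z_t^1-z_1-\int_s^tb(r,Z_r)dr
$$
is well defined and continuous on $[s,T]$. Let $s<t\le t_1<t_2$, and let $\Xi$ be a bounded functional of $Z|_{[t,t_1]}$. Since $\mathbb Q_{t,\pi_{s,z;t}}$ is the law of a solution,
$$
\E_{s,z}\big[(X_{t_2}-X_{t_1})\Xi\big]=0,\qquad\E_{s,z}\Big[\Big((X_{t_2}-X_{t_1})^{\otimes2}-2\int_{t_1}^{t_2}a(r,Z_r)dr\Big)\Xi\Big]=0.
$$
Letting $t\downarrow s$ and using the monotone class theorem, we extend these identities to bounded functionals of $Z|_{[s,t_1]}$. The increments of $X$ are bounded in $L^4$ because $a$ is bounded, so we may also let $t_1\downarrow s$. Thus $X$ is a martingale with bracket $2\int a\,dr$. By L\'evy's theorem, $W=\int(\sqrt2\sigma)^{-1}dX$ is a Brownian motion. This proves (\textit{i}).

\medskip

\textbf{5}.~\textit{The Feller property.} The transition probabilities $\pi^m_{s,z;t}$ converge in total variation for all $s$, $z$, $t$. So the Markov property and the identity $P^{s,t}=P^{s,r}P^{r,t}$ pass to the limit, as does Proposition \ref{prop1}(a). For $f\in C_c^1$, the latter gives
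$$
\sup|P^{s,t}f-f|\le C_f\sqrt{t-s},\qquad|P^{s,t}f(z)|\le C_f(1+|z|)^{-1}.
$$
These bounds and the continuity of $P^{s,t}f(z)$ in $(s,z)$ show that $P^{s,t}f\in C_\infty$, and that it depends continuously on $(s,t)$ in the norm of $C_\infty$. By density, the same is true for all $f\in C_\infty$. This proves (\textit{ii}). \qed

\section{Proof of Theorem \ref{thm1}(\textit{iii})}

Let $(Z,W)$ be a solution of locally finite energy starting from $(s,z)$, under a probability measure $\PP$. Let $\mu_t$ be the law of $Z_t$. Fix $t\in]s,T[$. We first show, by a classical argument (cf.\ \cite[Ch.\,7]{LS}), that
\begin{equation}
\label{law}
\text{the law of $Z|_{[t,T]}$ is }\mathbf 1_{\{A^{t,T}<\infty\}}\,\mathcal E^{t,T}(b)\,\PP^0_{t,\mu_t}.
\end{equation}
Put
$$
\tau:=T\wedge\inf\{r\ge t\mid A^{t,r}\ge k\},\qquad\mathcal L:=\exp\Big(-\frac1{\sqrt2}\int_t^\tau\beta\cdot dW-\frac14A^{t,\tau}\Big).
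$$
Since $A^{t,\tau}\le k$, the measure $\mathcal L\PP$ is a probability measure. Under it, $Z_t$ has law $\mu_t$, and $Z$ solves the equation without drift on $[t,\tau]$. On an enlarged space, continue $Z$ after time $\tau$ according to $\PP^0_{\tau,Z_\tau}$. The resulting process $\bar Z$ solves the equation without drift on $[t,T]$, so its law is $\PP^0_{t,\mu_t}$.

The function $r\mapsto A^{t,r}(Z)$ is finite and continuous. Hence the events $\{A^{t,T}(Z)<k\}$ and $\{A^{t,T}(\bar Z)<k\}$ coincide. On this event $\bar Z=Z$, and $\mathcal L^{-1}$ equals the functional $\mathcal E^{t,T}(b)$ of $\bar Z$. So, for every functional $F\ge0$ of the path on $[t,T]$,
$$
\E\big[F\,\mathbf 1_{\{A^{t,T}<k\}}\big]=\E^0_{t,\mu_t}\big[F\,\mathbf 1_{\{A^{t,T}<k\}}\,\mathcal E^{t,T}(b)\big].
$$
Letting $k\to\infty$, we obtain \eqref{law}.

By \eqref{law} and \eqref{G}, $\mu_{t'}$ is absolutely continuous for $t'>t$. Since $t>s$ is arbitrary, every $\mu_t$ with $t>s$ is absolutely continuous. So the measure in \eqref{law} is $\mathbb Q_{t,\mu_t}$. By \eqref{marg}, for bounded Borel $f$ and $s<t<t'$,
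$$
\E f(Z_{t'})=\E\big[P^{t,t'}f(Z_t)\big].
$$
Let $t\downarrow s$. Then $Z_t\to z$, and by \eqref{holder} the right-hand side tends to $P^{s,t'}f(z)$. Hence $\mu_{t'}=\pi_{s,z;t'}$ for all $t'>s$.

Thus the law of $Z$ agrees with $\PP_{s,z}$ on every interval $[t,T]$, $t>s$. By continuity of paths, it equals $\PP_{s,z}$. \qed

\section{Proof of Theorem \ref{thm2}}

We showed in Section \ref{lps_sub} that $b\in\mathbf N_\delta$ for all $\delta>0$. By Theorem \ref{thm1}, it remains to prove that an arbitrary weak solution $Z$ has locally finite energy.

Put $\zeta:=\inf\{t\mid\int_s^t|b(r,Z_r)|dr\ge j\}$, with $\inf\varnothing=\infty$. Let $\mu_t$, $\nu_t$ be as in Proposition \ref{prop2}. Almost surely, $\zeta=\infty$ for large $j$. So it suffices to show that, for each $j$,
\begin{equation}
\label{goal}
\int_{t_1}^T\int|b(t,\cdot)|^2d\mu_t\,dt<\infty\qquad\text{for all }t_1>s.
\end{equation}
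Put
$$
\mathsf b(t):=\|b(t,\cdot)\|_{\mathbf p},\qquad\kappa:=[\mathbf p]=1-\frac2q.
$$
If $\kappa=0$, then \eqref{goal} follows at once from the absolute continuity of $\mu_t$. Let $0<\kappa<1$.

For $0\le\lambda\le2$, denote by $\|\cdot\|_{(\lambda)}$ the mixed norm with exponents given by $1/c_i=1-\lambda/p_i$. Since $p_i>2$, we have $1\le c_i<\infty$. By H\"older's inequality, for a.e.\ $t$,
\begin{equation}
\label{hol}
\|\nu_t\|_{(\lambda)}\le\mathsf b(t)\|\mu_t\|_{(\lambda+1)},\qquad0\le\lambda\le1.
\end{equation}
For $0\le\lambda_0\le\lambda\le2$, estimate \eqref{duh} reads
\begin{equation}
\label{duh2}
\|\mu_t\|_{(\lambda)}\le C(t-t_0)^{-\frac{\lambda\kappa}2}+C\int_{t_0}^t(t-r)^{-\frac{1+(\lambda-\lambda_0)\kappa}2}\|\nu_r\|_{(\lambda_0)}dr.
\end{equation}
Below, $L^r_{\loc}$ stands for $L^r_{\loc}(]s,T])$.

\medskip

\textbf{1}.~\textit{A sublinear inequality.} Let $m(t):=\|\nu_t\|_{(0)}$ be the mass of $\nu_t$. Extend $m$ and $\mathsf b$ by zero outside $[s,T]$. Then $\int m\,dt\le j$. In this section $\mathcal M$ is the Hardy-Littlewood maximal operator on $\R$.

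Apply \eqref{duh2} with $\lambda=1$, $\lambda_0=0$ and $t_0=t-h$. Since $\kappa<1$, for a.e.\ $t$ we get
$$
\|\mu_t\|_{(1)}\le Ch^{-\frac\kappa2}+Ch^{\frac{1-\kappa}2}\mathcal Mm(t)\qquad\text{for all }0<h\le t-s.
$$
Choose $h$ so that $h^{-1/2}=(t-s)^{-1/2}+\mathcal Mm(t)$. Then \eqref{hol} yields
\begin{equation}
\label{sub}
m(t)\le C\,\mathsf b(t)\big(|t-s|^{-\frac12}+\mathcal Mm(t)\big)^\kappa.
\end{equation}

\textbf{2}.~\textit{We show that $m\in L^2_{\loc}$.} The function $\mathcal Mm$ is in weak $L^1$. So the last factor in \eqref{sub} belongs to $L^\rho([s,T])$ for all $\rho<1/\kappa$. Since $\frac1q+\kappa=1-\frac1q<1$, it follows that $m\in L^r(\R)$ for some $r>1$.

By Young's inequality and the identity $\frac1{1-\kappa}=\frac q2$, inequality \eqref{sub} gives, for every $\varepsilon\in]0,1[$,
$$
m\le m_0+\varepsilon\mathcal Mm,\qquad m_0:=C_\varepsilon\mathsf b^{\frac q2}+|\cdot-s|^{-\frac12}.
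$$
The operator $\mathcal M$ is bounded on $L^r$ and on $L^2$, and $\mathcal M(|\cdot-s|^{-1/2})\le C|\cdot-s|^{-1/2}$. Choose $\varepsilon$ so that its product with each of these three constants is less than $1$. We iterate the last inequality. Since $\varepsilon^k\mathcal M^km\to0$ in $L^r$, and $\mathsf b^{q/2}\in L^2$, we obtain
$$
m\le\sum_{k\ge0}\varepsilon^k\mathcal M^km_0\le m_1+C|\cdot-s|^{-\frac12},\qquad m_1\in L^2(\R).
$$
Hence $m\in L^2_{\loc}$.

\medskip

\textbf{3}.~\textit{Bootstrap.} Fix an integer $k$ such that $(1+\frac1k)\kappa<1$. We claim that
\begin{equation}
\label{ind}
t\mapsto\|\nu_t\|_{(\lambda)}\quad\text{belongs to }L_{\loc}^{\frac2{1+\lambda\kappa}},\qquad\lambda=0,\tfrac1k,\tfrac2k,\dots,1.
\end{equation}
For $\lambda=0$ this is Step 2. Suppose that it holds for some $\lambda_0<1$, and let $\lambda=\lambda_0+\frac1k$. Apply \eqref{duh2} with $\lambda+1$ in place of $\lambda$, and with any $t_0>s$. The integral there is a fractional integral of order $\frac12(1-(1+\frac1k)\kappa)>0$. We have $\frac{1+\lambda_0\kappa}2<1$ and
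$$
\frac{1+\lambda_0\kappa}2-\frac{1-(1+\frac1k)\kappa}2=\frac{(\lambda+1)\kappa}2>0.
$$
By the Hardy-Littlewood-Sobolev inequality, $\|\mu_t\|_{(\lambda+1)}$ belongs to $L_{\loc}^{2/((\lambda+1)\kappa)}$. Since $\frac1q+\frac{(\lambda+1)\kappa}2=\frac{1+\lambda\kappa}2$, estimate \eqref{hol} gives \eqref{ind} for $\lambda$.

For $\lambda=1$, the exponent in \eqref{ind} is $\frac2{1+\kappa}=q'$. Therefore
$$
\int|b(t,\cdot)|^2d\mu_t=\int|b(t,\cdot)|\,d\nu_t\le\mathsf b(t)\|\nu_t\|_{(1)}\in L^1_{\loc}.
$$
This is \eqref{goal}. \qed

\section{Proof of Theorem \ref{thm3}}

Take $\sigma=a^{1/2}$ and $b_0=\nabla_v\cdot a$. The reference process then has generator $\nabla_v\cdot a\nabla_v+v\cdot\nabla_x$. Its transition density satisfies \eqref{G} with a constant $c_0$ that depends only on $d$, $\Lambda$ and $T$. This is the Aronson-type estimate of Lanconelli-Pascucci-Polidoro \cite{LPP}, based on the Harnack inequality of \cite{GIMV}; see also \cite{AR}.

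By Lemma \ref{lemF}, $b\in\mathbf N_\delta$ relative to this process, with $M=\exp(\delta^{-1}\|g\|_{L^1})$. By It\^o's formula, $u$ has the mean value property required in Proposition \ref{prop1}(c). The constants in that proposition do not involve the continuity of $a$ or the size of $b_0$. So \eqref{oscR} holds as stated. \qed

\end{document}
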